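\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{main}{Main Theorem}
\swapnumbers
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}

\newcommand\mm{\mathfrak m}
\newcommand\nn{\mathfrak n}
\newcommand\pp{\mathfrak p}
\newcommand\qq{\mathfrak q}
\newcommand\ida{\mathfrak a}
\newcommand\idb{\mathfrak b}
\newcommand\MM{\mathfrak M}
\newcommand\QQ{\mathbb Q}
\newcommand\OO{\mathcal O}
\newcommand\xx{\mathbf x}
\newcommand\ff{\mathbf f}
\newcommand\RG{\mathbf R\Gamma}
\DeclareMathOperator\Spec{Spec}
\DeclareMathOperator\Proj{Proj}
\DeclareMathOperator\Hom{Hom}

\title{Pseudo-rationality of pure subrings without Artin approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14B05, 13H10, 13A35}
\keywords{Pure subrings, pseudo-rational singularities, colon capturing,
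reduction to prime characteristic, log-terminal singularities}

\begin{document}

\begin{abstract}
We give a short, elementary proof of Schoutens' theorem that a cyclically pure
subring of a regular $\QQ$-algebra is pseudo-rational, and of its log-terminal
refinement. We pass to prime characteristic by truncating finitely many power
series. The proof uses no Artin approximation, ultraproducts, big
Cohen-Macaulay algebras, resolution of singularities or vanishing theorems.
\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Hochster and Roberts \cite{HR}, the invariants of a linearly
reductive group acting on a regular ring form a Cohen-Macaulay ring. For affine
algebras in characteristic zero, Boutot \cite{Bou} proved that such a ring has
rational singularities, and for finite groups Kawamata \cite{Kaw} proved that
it is log-terminal. Schoutens \cite{Sch} extended these results to arbitrary
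Noetherian $\QQ$-algebras, with the pseudo-rationality of Lipman and Teissier
\cite{LT} in place of rationality. We give an elementary proof of his two
theorems.

\begin{main}\label{T:A}
If a Noetherian $\QQ$-algebra $A$ admits a cyclically pure homomorphism to a
regular Noetherian ring $B$, then $A$ is pseudo-rational.
\end{main}

Here $A\to B$ is \emph{cyclically pure} if $IB\cap A=I$ for all ideals $I$ of
$A$. Pseudo-rationality is recalled in \S\ref{s:pr}. Following \cite{Sch}, a
$\QQ$-Gorenstein local ring is called \emph{pseudo-log-terminal} when its
canonical cover (\S\ref{s:cover}) is pseudo-rational.

\begin{main}\label{T:B}
If a $\QQ$-Gorenstein Noetherian local $\QQ$-algebra $R$ admits a cyclically
pure homomorphism to a regular local ring $S$, then $R$ is pseudo-log-terminal.
\end{main}

We know of three earlier routes to Theorem~\ref{T:A}. The original one develops
tight closure and local cohomology on the Lefschetz hulls of \cite{AS}, which
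are ultraproducts constructed by means of Artin approximation. The second, due
to Ma \cite[\S3]{Ma} and Heitmann and Ma \cite[\S4]{HM}, is a short deduction
from the vanishing theorem for maps of Tor of Hochster and Huneke \cite{HH95}.
There the work lies in the latter theorem, which rests on weakly functorial big
Cohen-Macaulay algebras and, in characteristic zero, again on Artin
approximation. The third is Murayama's \cite[Theorem~C]{Mur}. It gives more,
since $B$ need only be pseudo-rational, but it requires resolution of
singularities and an extension of the Kodaira-type vanishing theorems to
Zariski-Riemann spaces.

The obstacle to a direct reduction modulo $p$ is that a power series has
infinitely many coefficients. Truncating the series makes reduction possible,
but the relations among them then hold only up to some order $N$, which must be
fixed before $p$. Artin approximation serves to make the relations exact again.
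Our observation is that this is unnecessary. The classical argument multiplies
the $q$th power of a relation by a fixed element $c$, where $q$ is a power of
$p$. We multiply instead by $c^{\lfloor q/M\rfloor}$, where $M$ exceeds the
order of $c$ in the regular ring. This multiplier still has order less than
$q$, which is all that the argument needs, while the error acquires order about
$Nq/M$ and becomes harmless.

This is carried out in \S\ref{s:trunc}, which is the new part of the paper. It
yields a colon capturing theorem (Theorem~\ref{T:cc}). Applied to $A$, that
theorem gives the Cohen-Macaulay property, and applied to a Rees algebra of $A$
it gives the rest of Theorem~\ref{T:A}. Theorem~\ref{T:B} then follows from
Theorem~\ref{T:A}. We quote only textbook results, as in \cite{BH,Liu,Mats}.

Several ideas are borrowed. The Frobenius argument, and the comparison of a
domain with a complete intersection, come from \cite{HR,HH90}, and the statement
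of Theorem~\ref{T:cc} can also be deduced from \cite{HH95}. Multipliers of small
order occur in \cite{HH91}. A similar trade between a small power of $c$ and an
error of high order occurs in mixed characteristic in \cite{Bha} and
\cite[\S3]{HM}. The use of the Rees algebra is taken from \cite{Ma,HM}. The
reduction in \S\ref{s:lt} adapts Zhuang's idea \cite{Zh} of discarding
contracted divisors before forming a cyclic cover.

\subsection*{Open Questions}
\begin{enumerate}
\item Can truncation also replace Artin approximation in the construction of
weakly functorial big Cohen-Macaulay algebras in characteristic zero?
\item Is there a comparably elementary proof of Murayama's theorem? Our
argument uses the regularity of $B$ through the flatness of Frobenius.
\end{enumerate}

\section{Truncated Relations}\label{s:trunc}

\subsection{Notation}\label{s:not}
Let $k$ be a field, and let $Q:=k[[U_1,\dots,U_m]]$ and $B:=k[[V_1,\dots,V_b]]$
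have maximal ideals $\mm$ and $\nn$. Let $\varphi\colon Q\to B$ be the
$k$-algebra homomorphism given by substituting elements of $\nn$ for the
$U_\nu$. Let $\xx=(x_1,\dots,x_n)$ and $\ff=(f_1,\dots,f_h)$ be tuples in $\mm$
with $n\geq1$ and $n+h=m$. Let $a_1,\dots,a_n,c\in Q$, and put
\[
\rho:=a_1x_1+\dots+a_nx_n,\qquad I:=(x_1,\dots,x_{n-1})Q.
\]
If $q$ is a power of the characteristic $p>0$, then $J^{[q]}$ denotes the ideal
generated by the $q$th powers of the elements of an ideal $J$.

\begin{lemma}\label{L:p}
Suppose that $k$ is finite and that $(\xx,\ff)$ is a system of parameters of
$Q$. Let $M$ and $s$ be positive integers and put $N:=2M(s+b+1)$. If
\[
\varphi(c)\notin\nn^M,\qquad \varphi(f_j)\in\nn^N\text{ for all }j,\qquad
c\rho\in\ff Q+(\xx Q)^N,
\]
then $\varphi(a_n)\in IB+\nn^s$.
\end{lemma}

\begin{proof}
Give each $x_i$ weight $1$ and each $f_j$ weight $N$. Let $W_e\subseteq Q$ be
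the ideal generated by the monomials in $(\xx,\ff)$ of weight at least $e$.
Then $W_eW_{e'}\subseteq W_{e+e'}$, $\varphi(W_e)\subseteq\nn^e$ and
$c\rho\in W_N$.

Choose a power $q\geq M$ of the characteristic and put
$\ell:=\lfloor q/M\rfloor$, so that $q/(2M)\leq\ell\leq q/M$. We have
\[
\sum_{i=1}^n c^\ell a_i^qx_i^q=c^\ell\rho^q=(c\rho)^\ell\rho^{q-\ell}
\in W_{N\ell}\subseteq W_{(s+b+1)q}.
\]
Since $Q$ is Cohen-Macaulay, it is free over the power series ring
$k[[\xx,\ff]]$. Colons of monomial ideals in $(\xx,\ff)$ may therefore be
computed as if these elements were variables, which gives
\[
c^\ell a_n^q\in\bigl((I^{[q]}+W_{(s+b+1)q}):x_n^q\bigr)=I^{[q]}+W_{(s+b)q}.
\]
A monomial of degree at least $(s+b)q$ in $b$ variables is divisible by the
$q$th power of a monomial of degree $s$. Hence, with $\idb:=IB+\nn^s$,
\[
\varphi(c)^\ell\varphi(a_n)^q\in (IB)^{[q]}+\nn^{(s+b)q}\subseteq\idb^{[q]}.
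\]
The Frobenius of $B$ is flat. So if $\varphi(a_n)\notin\idb$, then
\[
\varphi(c)^\ell\in(\idb^{[q]}:\varphi(a_n)^q)=(\idb:\varphi(a_n))^{[q]}
\subseteq\nn^q.
\]
This is impossible, as $\varphi(c)^\ell$ has order at most $(M-1)\ell<q$.
\end{proof}

\begin{proposition}\label{P:0}
Suppose that $k$ has characteristic zero and that $(\xx,\ff)$ is a system of
parameters of $Q$. If $\varphi(c)\neq0$, all $\varphi(f_j)=0$, and
$c\rho\in\ff Q$, then $\varphi(a_n)\in IB$.
\end{proposition}

\begin{proof}
Suppose not. By Krull's intersection theorem, there are positive integers $s$
and $M$ with $\varphi(a_n)\notin IB+\nn^s$ and $\varphi(c)\notin\nn^M$. Put
$N:=2M(s+b+1)$ and choose $L\geq1$ with $\mm^L\subseteq(\xx,\ff)Q$. Then
\begin{equation}\label{eq:fin}
\begin{gathered}
\mm^L\subseteq(\xx,\ff)Q+\mm^{L+1},\qquad c\rho\in\ff Q+\mm^{LN},\\
\varphi(f_j)\in\nn^N\text{ for all }j,\qquad\varphi(c)\notin\nn^M,\qquad
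\varphi(a_n)\notin IB+\nn^s.
\end{gathered}
\end{equation}

Fix $D>LN$, and let $\gamma$ be the finite list of coefficients in degrees less
than $D$ of the series $x_i$, $f_j$, $a_i$, $c$ and $\varphi(U_\nu)$. The
conditions \eqref{eq:fin} can be tested in the finite-dimensional spaces
$Q/\mm^D$ and $B/\nn^D$, where an ideal is spanned by the products of its
generators with monomials. Each condition thus says that certain vectors do, or
do not, lie in the span of certain others. In the monomial bases, the
coordinates of all these vectors are given by universal polynomials in $\gamma$
with integer coefficients. So whether \eqref{eq:fin} holds depends only on the
ranks of finitely many matrices having such polynomials as entries.

Let $\Lambda\subseteq k$ be the subring generated by $\gamma$ and the inverses
of the non-zero minors of these matrices. Let $k'$ be the quotient of $\Lambda$
by a maximal ideal. It is a finite field by the Nullstellensatz, and the map
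$\Lambda\to k'$ preserves all the ranks. Delete the terms of degree at least $D$
from our series and map their coefficients to $k'$. This produces data as in
\S\ref{s:not} over $k'$, still satisfying \eqref{eq:fin}, for which we keep the
same notation.

By Nakayama's lemma, the first condition gives $\mm^L\subseteq(\xx,\ff)Q$. Hence
$(\xx,\ff)$ is a system of parameters and $\mm^{LN}\subseteq\ff Q+(\xx Q)^N$.
Lemma~\ref{L:p} now applies, and it contradicts the last condition in
\eqref{eq:fin}.
\end{proof}

\section{Colon Capturing}

From now on, all rings are Noetherian and contain $\QQ$.

\begin{theorem}\label{T:cc}
Let $R$ be a local domain which is a quotient of a regular local ring, and let
$R\to B$ be a homomorphism to a regular ring. Assume that $R_\qq$ is regular
whenever $\qq$ is the contraction of a minimal prime of $B$. If
$x_1,\dots,x_n$ is a system of parameters of $R$ and
$zx_n\in(x_1,\dots,x_{n-1})R$, then the image of $z$ lies in
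$(x_1,\dots,x_{n-1})B$.
\end{theorem}

\begin{proof}
The conclusion can be tested in the completed local rings of $B$. So we may
assume that $B$ is complete local, and that $R$ is regular at the kernel of
$R\to B$. There is nothing to prove if some $x_i$ becomes a unit in $B$, so we
may also assume that $R\to B$ is local.

Write $R=Q/\pp$ with $Q$ regular local. After adjoining $n$ variables and
localizing, we may assume that the $x_i$ lift to part of a regular system of
parameters of $Q$, which we denote by $\xx=(x_1,\dots,x_n)$. The height of $\pp$
is $h:=\dim Q-n$. Let $\qq\supseteq\pp$ be the kernel of the composite
$\varphi\colon Q\to B$. As $Q_\qq/\pp Q_\qq$ is regular, the vector space
$\pp Q_\qq/\qq\pp Q_\qq$ has dimension $h$.

Choose $f_1,\dots,f_h\in\pp$ successively, so that $f_j$ lies in no minimal
prime of $(\xx,f_1,\dots,f_{j-1})Q$, and its image in this vector space is
outside the span of $f_1,\dots,f_{j-1}$. The primes in question are not maximal,
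so they do not contain $\pp$, because $\pp+\xx Q$ is primary to the maximal
ideal. We are thus avoiding finitely many proper $\QQ$-subspaces of $\pp$, which
is possible. Now $(\xx,\ff)$ is a system of parameters of $Q$, and $\ff$
generates $\pp Q_\qq$. Hence $c\pp\subseteq\ff Q$ for some $c$ with
$\varphi(c)\neq0$. The given relation lifts to an element
$\rho=\sum a_ix_i$ of $\pp$, in which $a_n$ lifts $z$. In particular,
$c\rho\in\ff Q$.

By Cohen's structure theorem, $\widehat Q=k_0[[U_1,\dots,U_m]]$. Since the
characteristic is zero, the image of $k_0$ in $B$ lies in a coefficient field
$k$ of $B$ \cite[Theorem~28.3]{Mats}. Then $B=k[[V_1,\dots,V_b]]$, and $\varphi$
extends to a local $k$-algebra homomorphism on $k[[U_1,\dots,U_m]]$, a ring in
which $(\xx,\ff)$ is still a system of parameters. Proposition~\ref{P:0} gives
the result.
\end{proof}

\section{Pseudo-rationality}

\subsection{Pseudo-rational rings}\label{s:pr}
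Let $(A,\mm)$ be a local ring of dimension $d$. A morphism $Y\to\Spec A$ with
closed fiber $Z$ induces a map
\[
\delta\colon H^d_\mm(A)\to H^d_Z(Y,\OO_Y).
\]
The ring $A$ is \emph{pseudo-rational} if it is normal, Cohen-Macaulay and
analytically unramified, and $\delta$ is injective whenever $Y$ is normal and
$Y\to\Spec A$ is projective and birational. Every such $Y$ is the blow-up of a
non-zero ideal \cite[Theorem~8.1.24]{Liu}. An arbitrary ring is pseudo-rational
if its localizations at all prime ideals are.

The next two lemmas are known, and we prove them for completeness.

\begin{lemma}\label{L:pure}
Let $(A,\mm)\to B$ be cyclically pure, with $A$ local and $B$ regular.
\begin{enumerate}
\item The ring $A$ is a normal domain.
\item The map of $\mm$-adic completions $\widehat A\to\widehat B$ is cyclically
pure, and $\widehat B$ is regular.
\item There is a direct factor $B'$ of $B$ such that $A\to B'$ is cyclically
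pure and all minimal primes of $B'$ contract to zero.
\end{enumerate}
\end{lemma}

\begin{proof}
The ring $B$ is a finite product of regular domains $B_i$, and $A\subseteq B$ is
reduced. Suppose that an element $z/a$ of the total ring of fractions of $A$ is
integral over $A$. An equation of integral dependence shows that $z\in aB_i$ for
each $i$: by normality if $a\neq0$ in $B_i$, and because $z$ is nilpotent in
$B_i$ otherwise. Thus $z\in aB\cap A=aA$. A reduced local ring which is
integrally closed in its total ring of fractions is a normal domain, proving
(1).

The completions of $\widehat B$ at its maximal ideals are those of $B$ at the
maximal ideals containing $\mm B$, so $\widehat B$ is regular. If an ideal $J$
of $A$ contains a power of $\mm$, then
$\widehat A/J\widehat A\to\widehat B/J\widehat B$ is the injection
$A/J\to B/JB$. Every ideal of $\widehat A$ is an intersection of such ideals
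$J\widehat A$, and (2) follows.

For (3), let $B'$ be the product of those $B_i$ into which $A$ injects. Some
non-zero $g\in A$ vanishes in all the other factors. If $z\in IB'\cap A$, then
$gz\in gIB\cap A=gI$, whence $z\in I$.
\end{proof}

\begin{lemma}[Sancho de Salas \cite{SdS}]\label{L:sds}
Let $J$ be a non-zero ideal in a $d$-dimensional local domain $(A,\mm)$. Put
$T:=A[Jt]$, $\MM:=\mm T+T_+$ and $Y:=\Proj T$. The kernel of $\delta$ is
contained in the image of the map $H^d_\MM(T)\to H^d_\mm(A)$ induced by the
projection $T\to T/T_+=A$.
\end{lemma}

\begin{proof}
Take the \v Cech complex of $T$ on generators of $T_+$ of degree one. Its part
of degree zero consists of $A$, followed by the \v Cech complex of $\OO_Y$ for
the corresponding affine cover. This gives an exact triangle
\[
[\RG_{T_+}(T)]_0\to A\to\RG(Y,\OO_Y),
\]
whose first map is the restriction of $\RG_{T_+}(T)\to\RG_{T_+}(A)=A$. Applying
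$\RG_\mm$, we obtain the exact sequence
$[H^d_\MM(T)]_0\to H^d_\mm(A)\xrightarrow{\delta}H^d_Z(Y,\OO_Y)$.
\end{proof}

\subsection*{Proof of Theorem~\ref{T:A}}
For each prime $P$ of $A$, clearing denominators shows that
$A_P\to B\otimes_AA_P$ is cyclically pure. So let $(A,\mm)$ be local, of
dimension $d$. By Lemma~\ref{L:pure}, both $A$ and $\widehat A$ are normal
domains. In particular $A$ is analytically unramified, and we may assume
$d\geq1$.

It remains to show that $A$ is Cohen-Macaulay and that $\delta$ is injective for
the blow-up of any non-zero ideal $J$. Both claims follow from the same claims
for $\widehat A$. Indeed, $H^d_\mm(A)=H^d_\mm(\widehat A)$, and the map $\delta$
for $J\widehat A$ factors through the one for $J$. By Lemma~\ref{L:pure}, we may
therefore assume that $A$ is complete, hence a quotient of a regular local ring,
and that all minimal primes of $B$ contract to zero.

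Let $x_1,\dots,x_d$ be a system of parameters of $A$, and suppose that
$zx_i\in(x_1,\dots,x_{i-1})A$. For each $e\geq1$, Theorem~\ref{T:cc} and cyclic
purity give
\[
z\in(x_1,\dots,x_{i-1},x_{i+1}^e,\dots,x_d^e)A.
\]
By Krull's intersection theorem, $z\in(x_1,\dots,x_{i-1})A$. Hence $A$ is
Cohen-Macaulay.

Next, in the notation of Lemma~\ref{L:sds}, put $R:=T_\MM$. This is a local
domain of dimension $d+1$ and a quotient of a regular local ring. Under
$R\to A\to B$, all minimal primes of $B$ contract to $\qq:=T_+R$. Moreover,
$R_\qq=K[t]_{(t)}$ is regular, where $K$ is the fraction field of $A$. So
Theorem~\ref{T:cc} applies to $R\to B$.

By prime avoidance, choose a system of parameters $y_1,\dots,y_{d+1}$ of $R$
whose first $d$ elements map to a system of parameters of $A$. Put
$I_e:=(y_1^e,\dots,y_d^e)R$. The map in Lemma~\ref{L:sds} factors as
\[
H^d_\MM(R)\to H^d_{I_1}(R)=\varinjlim_e R/I_e\to
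\varinjlim_e A/I_eA=H^d_\mm(A).
\]
Any $\eta\in H^d_\MM(R)$ is killed by $y_{d+1}^v$ for some $v\geq1$. For large
$e$, its image in $H^d_{I_1}(R)$ is therefore represented in $R/I_e$ by an
element $z$ with $zy_{d+1}^v\in I_e$. By Theorem~\ref{T:cc}, the image of $z$ in
$A$ lies in $I_eB\cap A=I_eA$. Thus $\eta$ maps to zero in $H^d_\mm(A)$, and
$\delta$ is injective by Lemma~\ref{L:sds}. \qed

\section{Log-terminal Singularities}\label{s:lt}

\subsection{Cyclic covers}\label{s:cover}
Let $R$ be a normal local domain with fraction field $K$, and let $\ida$ be a
non-zero divisorial ideal. The reflexive hull of $\ida^i$ is
$\ida^{(i)}=\bigcap_P\ida^iR_P$. Throughout this section, $P$ runs over the
primes of $R$ of height at most one. If $\ida^{(r)}=uR$ for some $r\geq1$, we
have the \emph{cyclic cover}
\[
\widetilde R:=\bigoplus_{i=0}^{r-1}\ida^{(i)}t^i\subseteq K[t]/(ut^r-1).
\]
The ring $R$ is \emph{$\QQ$-Gorenstein} if it has a canonical module isomorphic
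to such an ideal $\ida$. The corresponding cover, with $r$ minimal, is its
\emph{canonical cover}.

\begin{proposition}\label{P:cover}
Let $(R,\mm)\to S$ be a cyclically pure homomorphism of local rings, with $S$
regular. Then every cyclic cover $\widetilde R$ of $R$ admits a cyclically pure
homomorphism to a regular ring.
\end{proposition}

\begin{proof}
By Lemma~\ref{L:pure}, $\widehat R$ is a normal domain, and it is cyclically
pure in the $\mm$-adic completion of $S$, which is regular and local. Reflexive
hulls commute with flat base change, so $\widetilde R\otimes_R\widehat R$ is a
cyclic cover of $\widehat R$. As it is faithfully flat over $\widetilde R$, we
may assume that $R$ is complete.

We first show that $R\to S$ splits (compare \cite{Ho}). By Theorem~\ref{T:A},
$R$ is a complete Cohen-Macaulay domain, say of dimension $d$. It therefore has
a canonical module $\omega$ which is an ideal, $E:=H^d_\mm(\omega)$ is the
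injective hull of the residue field, and $\Hom_R(E,E)=R$; see
\cite[Chapter~3]{BH}. Write $E=\varinjlim\omega/I_e\omega$, where $I_e$ is
generated by the $e$th powers of a system of parameters. The composite
\[
\omega/I_e\omega\to(\omega/I_e\omega)\otimes_RS\to S/I_e\omega S
\]
is injective by cyclic purity. Hence $E\to E\otimes_RS$ is injective, and so has
a retraction. Its adjoint is an $R$-linear map $\sigma\colon S\to\Hom_R(E,E)=R$
with $\sigma(1)=1$.

Now $S$ is factorial. Let $S'$ be obtained from $S$ by inverting all prime
elements $\pi$ for which $\pi S\cap R$ has height at least two. A prime element
$\pi$ becomes a unit in $S_P:=S\otimes_RR_P$ exactly when
$\pi S\cap R\not\subseteq P$. Therefore $S'=\bigcap_PS_P$. Let $w$ be a greatest
common divisor in $S$ of the elements of $\ida$. Since $\ida R_P$ is principal,
so is $\ida S_P$, and it is then generated by $w$. Thus
\begin{equation}\label{eq:w}
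\ida^{(i)}S_P=w^iS_P\qquad\text{for all $i$ and $P$.}
\end{equation}
Intersecting over $P$ gives $\ida^{(i)}\subseteq w^iS'$ and $uS'=w^rS'$.
Consequently
\[
\widetilde S:=\bigoplus_{i=0}^{r-1}w^iS't^i\subseteq(S\otimes_RK)[t]/(ut^r-1)
\]
is a ring containing $\widetilde R$. Putting $\tau:=wt$, we have
$\widetilde S=S'[\tau]/(\tau^r-w^r/u)$. This is \'etale over $S'$, since $r$ and
$w^r/u$ are units, and so it is regular.

Extend $\sigma$ by base change to a retraction of $(S\otimes_RK)[t]/(ut^r-1)$
onto $K[t]/(ut^r-1)$, linear over the latter ring. By \eqref{eq:w},
\[
\sigma(w^iS')\subseteq\bigcap_P\sigma(\ida^{(i)}S_P)
\subseteq\bigcap_P\ida^{(i)}R_P=\ida^{(i)}.
\]
So $\sigma$ restricts to an $\widetilde R$-linear retraction
$\widetilde S\to\widetilde R$, and $\widetilde R\to\widetilde S$ is cyclically
pure.
\end{proof}

\subsection*{Proof of Theorem~\ref{T:B}}
By Proposition~\ref{P:cover}, the canonical cover of $R$ satisfies the
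hypothesis of Theorem~\ref{T:A}. It is therefore pseudo-rational. \qed

\end{document}
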